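\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{stats*}{Statements}
\theoremstyle{definition}
\newtheorem*{defA*}{Condition A}
\newtheorem*{defB*}{Condition B}
\newtheorem*{defC*}{Condition C}
\newtheorem*{defS*}{Scattering data}
\newtheorem*{nots*}{Notations}
\newtheorem*{rem*}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\res}{Res}
\begin{document}
\title{\Large\textbf{The scattering data of the mKdV equation on the half-line:\\
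a characterization through the linear equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boutet de Monvel and Kotlyarov which
characterizes, by conditions A--B--C, the scattering data of solutions of the
mKdV equation in a half-strip or a quarter plane. Both signs of the
nonlinearity are treated and eigenvalues are allowed. The printed conditions
need correction. In particular, one item is missing in the defocusing case and
another for the half-strip, as we show by examples. We prove that the corrected
conditions are necessary and sufficient. The proof follows the Marchenko kernel
of $q(\cdot,t)$, which solves the Airy equation, and uses no Riemann--Hilbert
problem.
\end{abstract}

\section{Introduction}
\subsection{}
The method of Fokas \cite{F} attaches time-independent spectral functions to a
solution of an integrable equation on the half-line. It was carried out for the
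nonlinear Schr\"odinger equation in \cite{FIS}. For the mKdV equation, with the
sign of dispersion opposite to ours, it was carried out in \cite{BFS} and, with
detailed estimates, in \cite{L1}. These papers start from initial and boundary
values. Boutet de Monvel and Kotlyarov \cite{BK} asked which spectral functions
can occur, and answered with three conditions A--B--C.

The proof in \cite{BK} is the only one we know. It uses three matrix
eigenfunctions, four triangular representations, the Marchenko equation and two
Riemann--Hilbert problems. It refers to other papers for a solvability theorem
and for the map between the two problems which identifies the boundary values.

Our proof rests on one fact. The Marchenko equation is a one-to-one change of
unknown which turns the mKdV equation on the half-line into the Airy equation.
The boundary spectral function then differs by explicit terms from its linear
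counterpart, see (\ref{evol}), and the data are identified by Cauchy's theorem
and uniqueness for the Fourier transform. The only result of scattering theory
that we quote is the triangular representation of the Jost solution.

Several ingredients are classical. Passing from a solution of the linear
equation to one of the nonlinear equation is the dressing method of Zakharov and
Shabat \cite{ZS}. Reading the Marchenko equation as a Volterra equation for its
kernel is a device from \cite{Mar}, also used in \cite{BK}. For the Hankel
operator point of view see \cite{P,R,BM}, and for the time dependence of
half-line scattering matrices see \cite{DMS}. The global relation and the
contour deformations for the linear equation are due to Fokas \cite{F}. The
absence of eigenvalues in the defocusing case was proved for the Schr\"odinger
equation in \cite{L2}.

\subsection{}
Let $\cS$ be the space of real Schwartz functions on $\RR_+=[0,\infty)$. Let
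$I=[0,T]$ if $T<\infty$ and $I=\RR_+$ if $T=\infty$. By a \emph{solution} we mean
a function $q\in C^\infty(I;\cS)$ such that
\begin{equation}\label{mkdv}
q_t+q_{xxx}-6\lambda q^2q_x=0,\qquad x\geq0,\quad t\in I,\quad\lambda=\pm1,
\end{equation}
and, if $T=\infty$, the values $v,v_1,v_2$ of $q,q_x,q_{xx}$ at $x=0$ belong to
$\cS$. The $x$-equation $\Psi_x=U\Psi$ and the $t$-equation $\Psi_t=V\Psi$ are
defined by
\begin{gather*}
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&\lambda\\1&0\end{pmatrix},\qquad
Q=\lambda qJ,\qquad U=Q-\ii k\sigma_3,\\
V=2Q^3-Q_{xx}-2\ii k(Q^2+Q_x)\sigma_3+4k^2Q-4\ii k^3\sigma_3 .
\end{gather*}
If $\cE$ denotes the left-hand side of (\ref{mkdv}), then for every smooth $q$
\begin{equation}\label{lax}
U_t-V_x+UV-VU=\lambda\cE J .
\end{equation}

\begin{nots*}
Scalars stand for scalar matrices, $e_1,e_2$ is the standard basis of $\CC^2$,
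and $A^-,A^+$ are the columns of a matrix $A$. We put
$\Omega_j=\{(j-1)\pi/3<\arg k<j\pi/3\}$, and $\Omega=\CC_+$ if $T<\infty$,
$\Omega=\Omega_2$ if $T=\infty$. A function is \emph{symmetric} if
$f(k)=\overline{f(-\bar k)}$. We write $f=\ord_*(k^{-1})$ if
$f^{(n)}=\ord(k^{-1-n})$ at infinity for all $n\geq0$. The subscripts $0,\tau,T$
indicate a moment of time, never a derivative.
\end{nots*}

\subsection{Scattering data and conditions A--B--C}
Let $\theta=kx+4k^3t$. Let $\Psi(x,t,k)$ be the Jost solution of the
$x$-equation, asymptotic to $\ee^{-\ii\theta\sigma_3}$ as $x\to\infty$. Let
$Y(t,k)$ be the vector solution of the $t$-equation at $x=0$ for which
$\eta(t,k):=\ee^{4\ii k^3t}Y(t,k)\to e_1$ as $t\to T$. Put
\begin{gather*}
\binom ba=\Psi^+(0,0,k),\qquad \binom{p_1}{p_2}=Y(0,k),\qquad d=p_1a-p_2b,\\
r(k)=-\lambda\frac{b(-k)}{a(k)}\quad(k\in\RR),\qquad
c(k)=\frac{p_2(k)}{a(k)d(k)}\quad(k\in\Omega).
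\end{gather*}
In \cite{BK} the functions $a,b,p_j,d$ are called $s_2^+,s_1^+,p_j^-,r_1^-$.

\begin{defS*}
As in \cite{BK}, the data are defined when the zeros $k_j$ of $a$ in $\CC_+$ and
the zeros $z_j$ of $d$ in $\Omega$ are simple, $a\neq0$ on $\RR$, and $d\neq0$ on
$\partial\Omega$. They are
$\cR=\{k_1,\dots,k_n;\ z_1,\dots,z_m;\ r;\ c\}$.
\end{defS*}

The following conditions concern an arbitrary collection $\cR$ of this form,
with $k_j\in\CC_+$ and $z_j\in\Omega$.

\begin{defA*}\leavevmode
\begin{itemize}
\item[A1.] $r\in C^\infty(\RR)$ is symmetric, $r=\ord_*(k^{-1})$, and $|r|<1$ if
$\lambda=1$.
\item[A2.] $r(k)=-\lambda b(-k)/a(k)$, where $b$ is bounded and analytic in
$\CC_+$, $b(k_j)\neq0$, and
\begin{equation}\label{a}
a(k)=\prod_{j}\frac{k-k_j}{k-\bar k_j}\,
\exp\Bigl[\frac{\ii}{2\pi}\int_\RR
\frac{\log(1-\lambda|r(s)|^2)}{s-k}\,\dd s\Bigr].
\end{equation}
\end{itemize}
\end{defA*}

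\begin{defB*}
Each of the lists $\{k_j\}$, $\{z_j\}$ consists of distinct points and is
invariant under $k\mapsto-\bar k$. Both are empty if $\lambda=1$.
\end{defB*}

We associate with $\cR$ the functions
\[
g(k)=\sum_j\frac{1}{a'(k_j)b(k_j)(k-k_j)},\qquad E=\ee^{\ii kx+8\ii k^3t},
\]
and, for $x>0$ and $t\in I$, the kernel
\begin{equation}\label{H}
H(x,t)=\frac1{2\pi}\int_\RR(r-g)E\,\dd k+\frac1{2\pi}\int_\gamma(c+g)E\,\dd k .
\end{equation}
The first integral is improper. The curve
$\gamma=\{k\in\Omega_2\mid\Im k^3=-\rho\}$ runs from left to right, and $\rho>0$
is so large that all $z_j$ lie below it. When no $k_j$ or $z_j$ lies on
$\partial\Omega_2$, moving $\gamma$ to $\partial\Omega_2$ and evaluating the
terms with $g$ by residues gives the kernel of \cite{BK}.

\begin{defC*}\leavevmode
\begin{itemize}
\item[C1.] $c+g$ is meromorphic in $\Omega$ and $C^\infty$ up to
$\partial\Omega$. Its poles are the $z_j$, and they are simple.
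\item[C2.] $c$ is symmetric, and $c\to0$ as $k\to\infty$ in $\overline\Omega_2$.
\item[C3.] If $T=\infty$, then $c^{(n)}(0)=-r^{(n)}(0)$ for all $n\geq0$, and
$c=\ord_*(k^{-1})$ on $\partial\Omega_2$.
\item[C4.] $H$ extends to a $C^\infty$ function on $\RR_+\times I$.
\item[C5.] If $T<\infty$, then $r_T:=\ee^{8\ii k^3T}(r+c)$ satisfies Condition~A
with the $z_j$ in place of the $k_j$. If $g_T$ is the corresponding rational
function, then $\ee^{8\ii k^3T}(c+g)-g_T$ has no poles in $\CC_+$ and tends to
$0$ at infinity in $\overline\Omega_1\cup\overline\Omega_3$.
\item[C6.] If $\lambda=1$, then for each $t\in I$ the operator with kernel
$H(y+z,t)$ has norm less than $1$ in $L^2(\RR_+)$.
\end{itemize}
\end{defC*}

\subsection{Main theorem}

\begin{thm*}
Let $\lambda=\pm1$ and $0<T\leq\infty$. A collection $\cR$ is the scattering data
of a solution of \textup{(\ref{mkdv})} if and only if it satisfies Conditions
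\textup{A--B--C}. This solution is unique. It equals $-2\lambda K_2(x,x,t)$,
where $K=K_1+K_2J$ solves the Marchenko equation
\begin{equation}\label{M}
K(x,y,t)+JH(x+y,t)+\int_x^\infty K(x,z,t)JH(z+y,t)\,\dd z=0,\quad 0\leq x\leq y,
\end{equation}
with the kernel \textup{(\ref{H})}.
\end{thm*}

\begin{rem*}
This is the main theorem of \cite{BK} with its conditions corrected; read
literally, the printed statement is false. The differences are of three kinds.

(a) \emph{Slips.} The symmetry of $c$ is printed with a minus sign, which would
force $c=0$. The poles of $c$ at the $k_j$, which $g$ removes, are used in
\cite[\S6]{BK} but not listed. For $T<\infty$ the zeros of $d$ must be counted in
all of $\CC_+$, and $c$ need not decay outside $\overline\Omega_2$
(Example~\ref{ex2}).

(b) \emph{Tacit assumptions.} The stated properties of $b$, decay of the
derivatives of $r$ and $c$, and smoothness of $H$ up to $x=0$ are used in
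\cite[\S\S3, 4, 6]{BK}. We have made them precise. Item C4 stands for the two
printed items on smoothness of integrals.

(c) \emph{Missing conditions.} Items C5 and C6 are absent from \cite{BK}. The
examples in Section~\ref{sec.ex} show that the printed conditions are not
sufficient when $T<\infty$ or $\lambda=1$. Both items are void when $\lambda=-1$
and $T=\infty$.

Every item is proved necessary, so these changes exclude no solution.
\end{rem*}

\section{The Jost solution and the main integral equation}\label{sec.jost}

In this section $q\in C^\infty(I;\cS)$ need not satisfy (\ref{mkdv}). We often
omit $t$. A kernel $K=K_1+K_2J$ is \emph{regular} if it is smooth for
$0\leq x\leq y$, $t\in I$, and it and all its derivatives decrease rapidly in
$x+y$, locally uniformly in $t$.

\subsection{Triangular representation}
We use the following standard fact \cite[Part One, Ch.~I]{FT}. There is a unique
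regular real kernel $K$ such that
\begin{equation}\label{goursat}
\cD K:=K_x+\sigma_3K_y\sigma_3-QK=0,\qquad q(x)=-2\lambda K_2(x,x),
\end{equation}
and the Jost solution is given by
\begin{equation}\label{tri}
\mu(x,t,k):=\Psi\ee^{\ii\theta\sigma_3}
=1+\int_0^\infty K(x,x+s,t)\ee^{-\ii ks\sigma_3}\dd s .
\end{equation}
Indeed, $\cD K=0$ reads
\begin{equation}\label{comp}
(\partial_x+\partial_y)K_1=qK_2,\qquad(\partial_x-\partial_y)K_2=\lambda qK_1 .
\end{equation}
Integrating the first equation from infinity and the second from the diagonal
gives a Volterra system with free term $K_2(\frac{x+y}2,\frac{x+y}2)$, which is
solved by iteration. In particular, a regular solution of (\ref{comp}) whose
second component vanishes on the diagonal is zero.

Let $\cA$ be the set of functions $\int_0^\infty f(s)\ee^{\ii ks}\dd s$ with
$f\in\cS$. They are symmetric, analytic in $\CC_+$, and smooth and
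$\ord_*(k^{-1})$ in $\overline\CC_+$. By (\ref{tri}),
\[
\mu(0,\tau,k)=\begin{pmatrix}a_\tau(-k)&b_\tau(k)\\
\lambda b_\tau(-k)&a_\tau(k)\end{pmatrix},\qquad a_\tau-1,\ b_\tau\in\cA .
\]
Thus $a_0=a$, $b_0=b$. Put $r_\tau(k)=-\lambda b_\tau(-k)/a_\tau(k)$. We have
\begin{equation}\label{unit}
|a_\tau|^2-\lambda|b_\tau|^2=1\ \text{ on }\RR,\qquad
|b_\tau|<|a_\tau|\ \text{ in }\overline\CC_+\text{ if }\lambda=1 .
\end{equation}
The first relation is $\det\Psi=1$. The second follows by integrating
$\partial_x(|\Psi_2^+|^2-|\Psi_1^+|^2)=-2\Im k\,|\Psi^+|^2$ over $\RR_+$.

\subsection{Fourier form of the Marchenko equation}
Write $f\equiv0$ if the distribution $\int_\RR f(k)\ee^{\ii ks}\dd k$ vanishes
for $s>0$. This holds for bounded analytic functions in $\CC_+$, and is preserved
under multiplication by polynomials. For $f\in L^2(\RR)$ it means that $f$ is in
the Hardy space $\mathbf H^2$ of $\CC_+$.

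For $H\in C^\infty(I;\cS)$ put
\[
\widehat H(x,t,k)=\int_0^\infty H(2x+s,t)\ee^{-\ii ks}\dd s,\qquad
h_\tau(k)=\widehat H(0,\tau,k).
\]
By the convolution theorem, equation (\ref{M}) at a given $(x,t)$ is equivalent
to
\begin{equation}\label{MF}
\mu^-+\widehat H\mu^+\equiv0 .
\end{equation}
Suppose that it holds, and denote the left-hand side at $x=0$, $t=\tau$ by
$\binom{\alpha_\tau}{\beta_\tau}$. The convolutions are Schwartz functions on
$s\leq0$, so $\alpha_\tau-1,\beta_\tau\in\cA$. From $\det\mu=1$ and from the
second component we get
\begin{equation}\label{ab}
\alpha_\tau a_\tau-\beta_\tau b_\tau=1\ \text{ in }\overline\CC_+,\qquad
r_\tau=h_\tau-\beta_\tau/a_\tau\ \text{ on }\RR .
\end{equation}

\subsection{Linearization}

\begin{lem}\label{bij}
Equation \textup{(\ref{M})} and the formula $q=-2\lambda K_2(x,x)$ define a
bijection between all $q\in C^\infty(I;\cS)$ and all $H\in C^\infty(I;\cS)$ with
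property \textup{C6}. For such $H$ and each $(x,t)$, equation \textup{(\ref{M})}
has only one solution in $L^2(x,\infty)$, namely the kernel
\textup{(\ref{goursat})} of $q$.
\end{lem}

\begin{proof}
Denote the integral in (\ref{M}) by $K*H$ and the whole left-hand side by $M$.
Let $K$ be any regular kernel with $q=-2\lambda K_2(x,x)$, that is,
$Q=\sigma_3K(x,x)\sigma_3-K(x,x)$. Since $\sigma_3J\sigma_3=-J$, one integration
by parts gives
\begin{equation}\label{DM}
\cD M=\cD K+(\cD K)*H .
\end{equation}

Let $H$ be given, and let $\HH$ be the self-adjoint operator in $L^2(\RR_+)$ with
kernel $H(2x+s+s',t)$. With $y=x+s$, equation (\ref{M}) becomes
\begin{equation}\label{sys}
K_1=-\lambda\HH K_2,\qquad K_2=-H(2x+\cdot)-\HH K_1 .
\end{equation}
It is uniquely solvable because $1-\lambda\HH^2$ is invertible; for $\lambda=1$
note that $\|\HH\|$ does not increase with $x$. The operator $\HH$ is smooth in
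$(x,t)$ and tends to zero with all derivatives as $x\to\infty$. So the
$(x,t)$-derivatives of the solution are bounded in $L^2$, locally uniformly in
$t$, and then (\ref{sys}) shows that $K$ is regular. By (\ref{DM}), $\cD K$
solves the homogeneous equation. Hence $\cD K=0$.

Conversely, let $q$ be given, with its kernel $K$. The relation $M_2(x,x)=0$ is
the Volterra equation
\begin{equation}\label{volt}
H(2x)+\int_0^\infty K_1(x,x+s)H(2x+s)\,\dd s=\lambda q(x)/2 .
\end{equation}
Its iterations converge in each norm $\sup(1+x)^N|H(x)|$, and differentiation in
$x$ or $t$ changes only the free term. So it has a unique solution
$H\in C^\infty(I;\cS)$. By (\ref{DM}), $\cD M=0$, and therefore $M=0$. If
$\lambda=1$, then (\ref{unit}) and (\ref{ab}) give
$h_\tau-r_\tau\in\mathbf H^2$. Thus $\HH f$ at $x=0$ is the restriction to
$s>0$ of the inverse Fourier transform of
$r_\tau(k)\int_0^\infty f(s)\ee^{\ii ks}\dd s$. Hence
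$\|\HH\|\leq\max|r_\tau|<1$.
\end{proof}

\begin{lem}\label{lin}
Let $q$ and $H$ correspond to each other. Then $q$ satisfies
\textup{(\ref{mkdv})} if and only if $H_t+8H_{xxx}=0$. In that case $\Psi$
satisfies the $t$-equation.
\end{lem}

\begin{proof}
Put $L=H_t+8H_{xxx}$ and $Z=\Psi_t-V\Psi$, with $k$ real. By (\ref{lax}),
$Z_x=UZ+\lambda\cE J\Psi$. Since $Z\to0$ as $x\to\infty$,
\[
Z=-\lambda\Psi\int_x^\infty\cE\,\Psi^{-1}J\Psi\,\dd y .
\]
Hence $Z=0$ if and only if $\cE=0$. Also
$\Psi^{-1}J\Psi=J\ee^{-2\ii\theta\sigma_3}+\ord(k^{-1})$, so $Z\to0$ as
$k\to\pm\infty$ by the Riemann--Lebesgue lemma.

Integrating by parts in (\ref{tri}) we can write
$\zeta:=Z\ee^{\ii\theta\sigma_3}=\mu_t-4\ii k^3\mu\sigma_3-V\mu$ as a polynomial
in $k$ plus $\int_0^\infty\Gamma(x,x+s)\ee^{-\ii ks\sigma_3}\dd s$, with $\Gamma$
rapidly decreasing. The polynomial vanishes because $Z\to0$. Conjugation by $J$
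acts on $\mu$, $V$ and $\zeta$ as $k\mapsto-k$, so $\Gamma=\Gamma_1+\Gamma_2J$.

Three integrations by parts give
\begin{equation}\label{Ht}
\partial_t\widehat H-8\ii k^3\widehat H=\widehat L+f,\qquad
f(x,t,k)=8(H_{xx}+\ii kH_x-k^2H)(2x,t).
\end{equation}
Apply $\partial_t-4\ii k^3-V$ to (\ref{MF}). Since $f\mu^+\equiv0$, we obtain
$\zeta^-+\widehat H\zeta^++\widehat L\mu^+\equiv0$, that is,
\[
\Gamma+\Gamma*H=-JL(x+y)-K*L .
\]
If $L=0$, then $\Gamma=0$ by Lemma~\ref{bij}. If $\Gamma=0$, then $L$ solves the
homogeneous equation (\ref{volt}), so $L=0$.
\end{proof}

\section{The direct scattering problem}\label{sec.dir}

Let $q$ be a solution, and let $H$ be its kernel from Lemma~\ref{bij}. We prove
that its data satisfy A--B--C and that $H$ is given by (\ref{H}). When $T=\infty$
the assumptions on $d$ serve only to make the poles in C1 simple.

At $x=0$ the columns $\Psi^\pm$ solve the $t$-equation for all
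$k\in\overline\CC_\pm$, by analytic continuation. Since $V$ is traceless,
\begin{equation}\label{d}
d=\eta_1(\tau,k)a_\tau-\eta_2(\tau,k)b_\tau\qquad\text{for all }\tau\in I .
\end{equation}

\subsubsection*{Properties of $r(k)$}
Item A1 follows from $a-1,b\in\cA$ and (\ref{unit}). Formula (\ref{a}) is the
Schwarz formula for the logarithm of $a$ divided by its Blaschke product, because
$|a|^{-2}=1-\lambda|r|^2$ on $\RR$. By (\ref{ab}), $\beta_0(k_j)b(k_j)=-1$. This
completes A2, and shows that
\[
w_0:=\beta_0/a+g
\]
is analytic in $\CC_+$, smooth up to $\RR$, and $\ord_*(k^{-1})$.

\subsubsection*{Properties of $Y(t,k)$}
If $T<\infty$, then $Y$ is entire in $k$, and (\ref{d}) with $\tau=T$ gives
$d=a_T$. For the quarter plane we need a lemma.

\begin{lem}\label{eta}
Let $T=\infty$.

\textup{(a)} $\eta$ is analytic in $\Omega_2$, $\Omega_4$, $\Omega_6$ and smooth
in their closures, with a common Taylor series at $k=0$. Moreover
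$\eta-e_1=\ord_*(k^{-1})$.

\textup{(b)} $d\neq0$ on $\partial\Omega_2$, and $c^{(n)}(0)=-r^{(n)}(0)$ for all
$n$.
\end{lem}

\begin{proof}
(a) For $\Im k^3\leq0$, $\eta$ is the solution of the Volterra equation
\begin{equation}\label{tvolt}
u(t)=e_1-\int_0^\infty\begin{pmatrix}1&0\\0&\ee^{-8\ii k^3s}\end{pmatrix}
(Bu)(t+s)\,\dd s
\end{equation}
with $B=V(0,t,k)+4\ii k^3\sigma_3$. As $B$ is Schwartz in $t$, the equation may
be differentiated in $k$ any number of times. This proves the first sentence.

For large $k$ we diagonalize $V$. We have
\[
\det V=(4k^3+2\lambda kv^2)^2-\lambda(4k^2v+2\lambda v^3-v_2)^2
-4\lambda k^2v_1^2=16k^6+\ord(k^2).
\]
So $W=V/(-4\ii k^3)$ satisfies $W^2=\omega^2$ with a scalar
$\omega=1+\ord(k^{-4})$, and $G=\frac12(1+W\sigma_3/\omega)$ satisfies
$WG=\omega G\sigma_3$. Hence $u=G^{-1}\eta$ solves (\ref{tvolt}) with
\[
B=-4\ii k^3(\omega-1)\sigma_3-G^{-1}G_t .
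\]
Both $G-1$ and this $B$ are Schwartz in $t$, analytic in $1/k$, and zero at
$k=\infty$. Thus $u-e_1=\ord(k^{-1})$ uniformly in $t$.

Now apply $(k\partial_k)^n\partial_t^j$ to (\ref{tvolt}). On the exponential,
replace $k\partial_k$ by $3s\partial_s$ and integrate by parts; there are no
boundary terms. We get the same equation for $(k\partial_k)^n\partial_t^ju$ with
a new free term. That term consists of derivatives of $u$ with lexicographically
smaller $(n,j)$, integrated against kernels of size $\ord(k^{-1}(1+s)^{-2})$. By
induction all $(k\partial_k)^n\partial_t^j(u-e_1)$ are $\ord(k^{-1})$.

(b) We first prove the global relation
\begin{equation}\label{GR}
\det\bigl(\eta(0,k),\mu^-(0,0,k)\bigr)=0,\qquad
k\in\overline\Omega_4\cup\overline\Omega_6 .
\end{equation}
Since $\frac{\dd}{\dd t}\int_0^\infty q^2\dd x=2vv_2-v_1^2-3\lambda v^4$, there
is $\kappa>0$ with $\|q(\cdot,t)\|_2^2\leq\kappa$ for all $t$. The $x$-equation
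gives
\[
\mu^-_1=1-\int_x^\infty q\mu^-_2\,\dd y,\qquad
\mu^-_2=-\lambda\int_x^\infty\ee^{-2\ii k(y-x)}q\mu^-_1\,\dd y .
\]
For $\Im k\leq-\kappa$, Young's inequality yields
$\|q\|_2\|\mu_2^-\|_2\leq\frac12\|\mu_1^-\|_\infty$. Hence $|\mu_1^-|\leq2$, and
then $|\mu_2^-|\leq1$. The determinant in (\ref{GR}) equals
$\ee^{-8\ii k^3\tau}\det(\eta(\tau,k),\mu^-(0,\tau,k))$ for every $\tau$. Letting
$\tau\to\infty$ we see that it vanishes on open subsets of $\Omega_4$ and
$\Omega_6$, and (\ref{GR}) follows.

Let $k\in\partial\Omega_2$. Then $JY(t,-k)$ solves the same equation as $Y(t,k)$,
and their determinant is $1$, its limit as $t\to\infty$. By (\ref{GR}),
$JY(0,-k)$ is a multiple of $\binom ba$. Hence $d(k)\neq0$.

For real $k$, (\ref{GR}) and $\det\mu=1$ give $\eta(0,k)=d\,\mu^-(0,0,k)$, so
$p_2/(ad)=-r$. By (a), the Taylor series of $p_2/(ad)$ at $0$ is the same on
$\RR$ as in $\Omega_2$.
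\end{proof}

The functions $a,b,\eta$ are symmetric, because $U$ and $V$ are, and so are $d$
and $c$. If $\lambda=1$, then $a$ has no zeros by (\ref{unit}). Neither has $d$:
take $\tau$ in (\ref{d}) with $|\eta_2|<|\eta_1|$. This proves Condition~B.

\subsubsection*{Properties of $c(k)$}
By (\ref{ab}) and (\ref{d}) we can write, for $k\in\overline\Omega$,
\begin{equation}\label{phi}
\frac{\eta(\tau,k)}{d}=\binom{\alpha_\tau}{\beta_\tau}
+\phi_\tau\binom{b_\tau}{a_\tau},\qquad
\phi_\tau=\frac{\alpha_\tau\eta_2(\tau,k)-\beta_\tau\eta_1(\tau,k)}{d}.
\end{equation}
The vectors $\eta$ and $\binom{b_\tau}{a_\tau}$ never vanish. So the poles of
$\phi_\tau$ are exactly the zeros of $d$, with the same multiplicities. From
(\ref{ab}) and the second component of (\ref{phi}) at $\tau=0$,
\begin{equation}\label{rc}
r-g=h_0-w_0,\qquad c+g=\phi_0+w_0 .
\end{equation}
This proves C1.

The dependence on $\tau$ is governed by the linear equation. With $f$ from
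(\ref{Ht}), consider the entire function
$\Phi_\tau(k)=\int_0^\tau f(0,t,k)\ee^{-8\ii k^3t}\dd t$. Then
\begin{equation}\label{evol}
\ee^{-8\ii k^3\tau}h_\tau=h_0+\Phi_\tau,\qquad
\ee^{-8\ii k^3\tau}\phi_\tau=\phi_0-\Phi_\tau .
\end{equation}
The first formula is (\ref{Ht}) integrated. It shows that
\[
X(\tau,k)=\ee^{-4\ii k^3\tau}\binom{\alpha_\tau}{\beta_\tau}
-\Phi_\tau\Psi^+(0,\tau,k)
\]
equals $\Psi^-+h_0\Psi^+$ for real $k$. So $X$ solves the $t$-equation for real
$k$, and by continuation in $\overline\CC_+$. The identity $Y/d=X+\phi_0\Psi^+$
holds at $\tau=0$, hence for all $\tau$. This is the second formula.

Since $f$ is quadratic in $k$, one integration by parts gives
\begin{equation}\label{Phi}
\Phi_{\tau'}-\Phi_\tau
=\ord(k^{-1})\bigl(|\ee^{-8\ii k^3\tau}|+|\ee^{-8\ii k^3\tau'}|\bigr).
\end{equation}
We claim that
\begin{equation}\label{small}
\phi_\tau=\ord(k^{-1})\ \text{ in }\overline\Omega_2\quad
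\text{for every }\tau\in I .
\end{equation}
If $T=\infty$, Lemma~\ref{eta} gives this with $\ord_*$, and C2 and C3 follow. If
$T<\infty$, then $\phi_T=-\beta_T/a_T$, and (\ref{evol}) gives
\[
\phi_\tau=\ee^{8\ii k^3\tau}(\Phi_T-\Phi_\tau)+\ee^{-8\ii k^3(T-\tau)}\phi_T .
\]
So (\ref{small}) and C2 follow from (\ref{Phi}).

Still for $T<\infty$, by (\ref{rc}), (\ref{evol}) and (\ref{ab}),
\begin{equation}\label{rT}
\ee^{8\ii k^3T}(r+c)=h_T+\phi_T=r_T\quad\text{on }\RR .
\end{equation}
Thus the function in C5 is the reflection coefficient of $q(\cdot,T)$. Since
$a_T=d$, it satisfies Condition~A with the points $z_j$, and
$w_T=\beta_T/a_T+g_T$ has the same properties as $w_0$. Finally,
\[
\ee^{8\ii k^3T}(c+g)-g_T=\ee^{8\ii k^3T}(w_0+\Phi_T)-w_T ,
\]
which together with (\ref{Phi}) proves C5.

\subsubsection*{The kernel}
Fix $x>0$ and $t=\tau\in I$. By (\ref{rc}) and (\ref{evol}),
\[
(r-g)E=h_\tau\ee^{\ii kx}-(w_0+\Phi_\tau)E,\qquad
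(c+g)E=\phi_\tau\ee^{\ii kx}+(w_0+\Phi_\tau)E .
\]
Between $\RR$ and $\gamma$ the function $(w_0+\Phi_\tau)\ee^{8\ii k^3\tau}$ is
analytic and, by (\ref{Phi}), $\ord(k^{-1})$. Its two contributions to (\ref{H})
cancel by Jordan's lemma. Above $\gamma$ the function $\phi_\tau$ is analytic and
satisfies (\ref{small}), so it contributes nothing. What remains is
$\frac1{2\pi}\int_\RR h_\tau\ee^{\ii kx}\dd k=H(x,\tau)$.

This proves (\ref{H}). Lemma~\ref{bij} now gives C4, C6, and the assertions of
the theorem on uniqueness and recovery of $q$.

\section{The inverse scattering problem}

Let $\cR$ satisfy A--B--C, and define $H$ by (\ref{H}).

\begin{stats*}
\textup{1.} $H$ corresponds to a function $q\in C^\infty(I;\cS)$ which satisfies
\textup{(\ref{mkdv})}.

\textup{2.} If $T=\infty$, the boundary values of $q$ belong to $\cS$.

\textup{3.} The scattering data of $q$ are defined and equal $\cR$.
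\end{stats*}

Statement 1 follows from C6, Lemmas \ref{bij} and \ref{lin}, and the next lemma.

\begin{lem}\label{ker}
$H\in C^\infty(I;\cS)$ and $H_t+8H_{xxx}=0$. If $T=\infty$, then
\[
H(x,t)=F(x,t)+\sum_j\nu_j\ee^{\ii z_jx+8\ii z_j^3t},\qquad\nu_j\neq0,
\]
where every $\partial_x^nF$ decreases rapidly as $x+t\to\infty$.
\end{lem}

\begin{proof}
By symmetry $H$ is real. Let $\ell$ be one of the rays
$\arg k=0,\frac\pi3,\frac{2\pi}3,\pi$. For $x>0$, $t\geq0$ and $k\in\ell$,
\[
|E|\leq1,\qquad\partial_kE=\ii(x+24k^2t)E,\qquad
|x+24k^2t|\geq\tfrac12(x+|k|^2t).
\]
Let $\chi=\ord_*(k^{-1})$ be smooth on $\ell$ and vanish to order $3N$ at $0$.
Integrating by parts $N$ times in $\int_\ell\chi E\,\dd k$ replaces $\chi$ by a
function bounded by
\[
C(x+|k|^2t)^{-N}\sum_{n\leq N}|k|^{n-N}|\chi^{(n)}(k)|
\leq C'(x+t)^{-N}(1+|k|)^{-N-1}.
\]
The derivative $\partial_x^j\partial_t^l$ multiplies $\chi$ by a constant times
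$k^{j+3l}$. Therefore
\begin{equation}\label{osc}
\partial_x^j\partial_t^l\int_\ell\chi E\,\dd k=\ord\bigl((x+t)^{-N}\bigr),
\qquad j+3l<N .
\end{equation}
To justify the differentiation, insert a smooth cut-off at $|k|\sim R$; the
bounds are uniform as $R\to\infty$.

Split $r-g$ into a smooth compactly supported function and one that vanishes near
$0$, and apply (\ref{osc}) to the latter. On $\gamma$ the factor $\ee^{\ii kx}$
decreases exponentially in $x|k|$. Hence, for $x>0$, $H$ is smooth and solves the
Airy equation, and all its derivatives decrease rapidly as $x\to\infty$, locally
uniformly in $t$. With C4 this proves the first sentence.

Let $T=\infty$. Moving $\gamma$ to $\partial\Omega_2$ produces the sum, with
$\nu_j=-\ii\res_{z_j}(c+g)$, and leaves
\[
2\pi F=\int_{\partial\Omega_1}\chi E\,\dd k+\int_{\partial\Omega_3}\chi E\,\dd k .
\]
Here both boundaries are positively oriented, $\chi=r-g$ on the real rays, and
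$\chi=-c-g$ on the other two. By C3, $\chi$ has the same Taylor series at $0$ on
all four rays. By Cauchy's theorem we may subtract from $\chi$ any polynomial
times $\ee^{-k}$ on $\partial\Omega_1$, and any polynomial times $\ee^{k}$ on
$\partial\Omega_3$. So we may assume that $\chi$ vanishes to order $3N$ at $0$,
and (\ref{osc}) applies for every $N$.
\end{proof}

\begin{proof}[Proof of Statement $2$]
Consider (\ref{sys}) at $x=0$, $t=\tau$. Call a function of $(s,\tau)$
\emph{negligible} if the $L^2(\RR_+)$ norms of it and of each of its
$s$-derivatives decrease rapidly as $\tau\to\infty$. We show that $K_2$ is
negligible and that the same norms of $K_1$ stay bounded.

If there are no $z_j$, then $H=F$ is negligible and each $\|\partial_s^n\HH\|$
decreases rapidly. So both $K_1$ and $K_2$ are negligible.

Otherwise $\lambda=-1$, and $|a_\tau|,|b_\tau|\leq1$ on $\RR$ by (\ref{unit}). The
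terms of (\ref{sys}) which contain $F$ are
\[
\int_0^\infty K_2(z)F(z+s)\,\dd z,\qquad F(s)+\int_0^\infty K_1(z)F(z+s)\,\dd z .
\]
For $s>0$ their $n$th derivatives are obtained from $\partial_s^nF$, extended by
zero, by the Fourier multipliers $-b_\tau$ and $a_\tau$. So they are negligible.
Up to negligible terms, (\ref{sys}) therefore gives
\[
K_1\approx\sum_j\xi_j\ee^{\ii z_js},\qquad
K_2\approx\sum_j\xi'_j\ee^{\ii z_js},\qquad
\xi_j=\nu_j\ee^{8\ii z_j^3\tau}\int_0^\infty K_2\ee^{\ii z_js}\dd s,
\]
with some $\xi_j'(\tau)$. The Fourier transform $a_\tau-1$ of $K_1$ is bounded by
$2$, and the functions $1/(k+z_j)$ are linearly independent in $L^2(0,1)$. Hence
the $\xi_j$ are bounded. But $\ee^{8\ii z_j^3\tau}$ grows exponentially, since
$z_j\in\Omega_2$. So the integrals in the last display are exponentially small,
and $\sum_l\xi_l'/(z_j+z_l)$ decreases rapidly for each $j$. The Cauchy matrix
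$(1/(z_j+z_l))$ is invertible. Thus the $\xi_l'$ decrease rapidly, and $K_2$ is
negligible.

Now put $A_n=\partial_y^nK_1|_{y=x}$ and $B_n=\partial_y^nK_2|_{y=x}$. By
Sobolev's inequality, at $x=0$ the $A_n$ are bounded and the $B_n$ decrease
rapidly in time. By (\ref{comp}),
\[
q=-2\lambda B_0,\qquad\partial_xA_n=qB_n,\qquad
\partial_xB_n=2B_{n+1}+\lambda qA_n .
\]
So each $\partial_x^jq$ is a polynomial in these quantities, with a factor $B_n$
in every term, and it decreases rapidly at $x=0$. Equation (\ref{mkdv}) gives the
same for the $t$-derivatives.
\end{proof}

Statement 3 uses one more lemma.

\begin{lem}\label{stat}
Let $r$ and the $k_j$ satisfy \textup{A} and \textup{B}. If for some $\tau$ the
kernel of $q$ is $H(s,\tau)=\frac1{2\pi}\int_\RR(r-g)\ee^{\ii ks}\dd k$, $s>0$,
then $a_\tau$ and $b_\tau$ are the functions $a$ and $b$ of \textup{A2}.
\end{lem}

\begin{proof}
The exponent in (\ref{a}) is in $\mathbf H^2$ and has bounded real part. So $a$
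is bounded, $1/a$ is bounded away from the $k_j$, and $a-1,b\in\mathbf H^2$. On
$\RR$ we have $a(-k)=\overline{a(k)}$ and $|a|^2(1-\lambda|r|^2)=1$, that is,
$a(k)a(-k)-\lambda b(k)b(-k)=1$. Therefore
\[
\binom{a(-k)}{\lambda b(-k)}+(r-g)\binom ba=\binom{1/a-gb}{-ga}\equiv0,
\]
because the poles on the right cancel by the definition of $g$. By hypothesis
$r-g-h_\tau\in\mathbf H^2$, so we may replace $r-g$ by $h_\tau$. This is
(\ref{MF}) at $x=0$, $t=\tau$, whose solution is unique by Lemma~\ref{bij}.
\end{proof}

\begin{proof}[Proof of Statement $3$]
At $t=0$ the integral over $\gamma$ in (\ref{H}) vanishes, as one sees by closing
the contour upwards. By Lemma~\ref{stat}, $q$ has the prescribed $a$ and $b$,
hence the prescribed $r$, $k_j$ and $g$. Let $\tilde c$ be the function
$p_2/(ad)$ of $q$.

Let $T<\infty$. We have $\int_\gamma g_T\ee^{\ii kx}\dd k=0$. By C2, C5 and
Jordan's lemma, the integral of $(\ee^{8\ii k^3T}(c+g)-g_T)\ee^{\ii kx}$ can be
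moved from $\gamma$ to $\RR$. Hence
\[
H(x,T)=\frac1{2\pi}\int_\RR(r_T-g_T)\ee^{\ii kx}\dd k,
\]
with $r_T$ as defined in C5. By Lemma~\ref{stat}, $q(\cdot,T)$ has this
reflection coefficient, and $d=a_T$ has simple zeros at the $z_j$ and no others
in $\overline\CC_+$. Now (\ref{rT}) gives $\tilde c=c$ on $\RR$, hence in $\CC_+$.

Let $T=\infty$. By Statement 2 and Section~\ref{sec.dir}, formula (\ref{H}) also
holds with $\tilde c$ in place of $c$. Taking $\rho$ large enough for both
functions, we get
\begin{equation}\label{uniq}
\int_\gamma(c-\tilde c)\,\ee^{\ii k+8\ii k^3t}\dd k=0
\end{equation}
for $t\geq0$. For $t<0$ the same follows by closing the contour upwards. After
the substitution $k^3=\xi-\ii\rho$, (\ref{uniq}) says that an integrable function
of $\xi\in\RR$ has zero Fourier transform. So $c=\tilde c$ on $\gamma$, hence in
$\Omega_2$. By (\ref{phi}) and (\ref{rc}), the zeros of $d$ are the poles of
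$c+g$, with multiplicities. Thus they are the $z_j$, and they are simple.
\end{proof}

This completes the proof of the theorem.

\section{Two examples}\label{sec.ex}

In both examples $r=0$ and there are no points $k_j$, $z_j$. Both satisfy the
conditions printed in \cite{BK}, once the sign in the symmetry of $c$ is
corrected.

\begin{ex}\label{ex1}
Let $T=\infty$ and $c(k)=N\ee^{\ii k-\ii/k}$ with $N>0$. In $\overline\Omega_2$
this function vanishes to infinite order at $0$ and at $\infty$, so A, B and
C1--C5 hold. The kernel (\ref{H}) is proportional to $N$, and it is not
identically zero by the argument following (\ref{uniq}). Hence for $\lambda=1$
and large $N$ item C6 fails, and no solution has these data.
\end{ex}

\begin{ex}\label{ex2}
Let $T<\infty$ and $\lambda=\pm1$. Suppose that a solution has $a=1$, $b=0$, and
that $c\to0$ at infinity in $\overline\CC_+$. Then the entire function $p_2=ca_T$
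is bounded in $\overline\CC_+$. By (\ref{rT}) it equals
$-\lambda\ee^{-8\ii k^3T}b_T(-k)$ in $\overline\CC_-$. So it is bounded in the
half-plane $-\pi/3<\arg k<2\pi/3$, and it is $\ord(\ee^{-8T|k|^3})$ on the ray
$\arg k=-\pi/6$. By the Phragm\'en--Lindel\"of principle $p_2=0$. Thus $c=0$ and
$q=0$.

Consequently $c(k)=\exp(-\sqrt{1-\ii k})$ belongs to no solution. In the other
direction, take Example~\ref{ex1} with $\lambda=1$. For small $N$ item C6 holds
by Lemma~\ref{ker}, so there is a nonzero solution with zero initial function.
For its restriction to a long enough interval $[0,T]$, the function $c$ does not
tend to zero in $\overline\CC_+$.
\end{ex}

\end{document}
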